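\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NO}{\mathbb N_0}
\newcommand{\I}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\fD}{\mathfrak D}
\newcommand{\kr}{\hat\kappa}
\newcommand{\km}{\kappa_{\min}}
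\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\title{On the Even and Odd Truncated Matricial Hamburger Moment Problems for Arbitrary Hermitian Data and Any Number of Negative Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fritzsche, Kirstein and M\"adler parametrized the solutions of the even and odd truncated matricial Hamburger moment problems for Hankel non-negative definite extendable data. We remove the positivity and extendability assumptions. For every finite sequence of Hermitian matrices and every $\kappa\geq0$, we describe all solutions in the class of generalized Nevanlinna functions with $\kappa$ negative squares. The block Hankel matrix may be singular. We determine exactly those $\kappa$ for which a solution exists and those for which it is unique. The answers depend only on the inertia of one block Hankel matrix and on the Kronecker indices of the sequence. The case $\kappa=0$ is the theorem just mentioned, and the scalar case is due to Derkach, Hassi and de~Snoo. The proof combines a Schur type algorithm, in which every coordinate carries its own weight, with an exact formula for the number of negative squares.
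\end{abstract}

\tableofcontents

\section{Introduction}

The truncated Hamburger moment problem has been generalized in two directions. In the first, which goes back to M.~G.~Krein, the moments are matrices. Here the degenerate even problem was studied by Bolotnikov~\cite{Bo} and Chen/Hu~\cite{CH}. Fritzsche, Kirstein and M\"adler~\cite{FKM} then solved the even and odd problems together, with no assumption beyond solvability. Later work treated a half-line~\cite{FKM2}, a compact interval~\cite{FKM3} and rational moments~\cite{ZZ}, always for non-negative measures.

In the second direction, opened by Krein/Langer~\cite{KL77,KL79}, the Stieltjes transform of a measure is replaced by a function whose Nevanlinna kernel has $\kappa$ negative squares. For invertible Hankel or Pick matrices we refer to Dym~\cite{Dym}, Derevyagin~\cite{De} and Amirshadyan/Derkach~\cite{AD}. The degenerate scalar moment problem, even and odd, was solved by Derkach, Hassi and de~Snoo~\cite{DHS}. They found that certain values of $\kappa$ are skipped, as Woracek~\cite{Wo} had observed for Nevanlinna--Pick interpolation. Related operator theory in degenerate inner product spaces is developed in~\cite{dSW}. To our knowledge, the moment problem which is at once matricial, indefinite and degenerate has not been solved. We solve it here.

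We fix some notation. Let $\NO=\{0,1,2,\dotsc\}$ and let $\Pi_+$ be the open upper half plane. For real $x$, let $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$. If $A$ is a Hermitian matrix, then $\nu_-(A)$ is the number of its negative eigenvalues and $\nu_0(A)=\dim\ker A$. The unit vectors of $\C^q$ are $e_1,\dotsc,e_q$. For a matrix-valued function $X$, let $X^\#(z)=X(\bar z)^*$. If $X$ is rational, then $X=O(z^k)$ refers to $z\to\infty$, and $\deg X$ is the least such $k$, with $\deg0=-\infty$.

Let $\cM_q$ be the set of all $q\times q$ matrix-valued functions $F$ which are meromorphic in $\C\setminus\R$ and satisfy $F^\#=F$. Let $\kappa(F)\in\NO\cup\{\infty\}$ be the number of negative squares of the kernel
\[
K_F(z,w)=\frac{F(z)-F(w)^*}{z-\bar w}
\]
on the set of points of holomorphy of $F$ in $\Pi_+$, and let $\cN_{q,\kappa}=\{F\in\cM_q:\kappa(F)=\kappa\}$. Thus $\cN_{q,0}$ is the Herglotz--Nevanlinna class. A condition on $F(\I y)$ as $y\to+\infty$ includes the requirement that $F$ be holomorphic at $\I y$ for all large $y$.

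Throughout, $m\in\NO$ and $s_0,\dotsc,s_m$ are arbitrary Hermitian $q\times q$ matrices. We put
\[
n=\lfloor m/2\rfloor,\qquad \eps=2n+1-m\in\{0,1\},\qquad S(z)=-\sum_{j=0}^m\frac{s_j}{z^{j+1}},
\]
and $F^{\langle m\rangle}=z^{m+1}(F-S)$. As in~\cite{DHS}, we consider two problems for each $\kappa\in\NO$.

\medskip\noindent\textbf{Problem I$[\kappa]$.} Describe all $F\in\cN_{q,\kappa}$ with $\lim_{y\to+\infty}F^{\langle m\rangle}(\I y)=0$.

\medskip\noindent\textbf{Problem M$[\kappa]$.} Describe all solutions $F$ of Problem I$[\kappa]$ which, if $m$ is odd, also satisfy $\int^\infty\|\im F^{\langle m\rangle}(\I y)\|\,y^{-1}\,dy<\infty$.

\medskip
By the Hamburger--Nevanlinna type results in~\cite[Section~6]{FKM}, the solutions of M$[0]$ are exactly the Stieltjes transforms of the non-negative Hermitian measures on $\R$ with power moments $s_0,\dotsc,s_m$.

For $p,l\in\NO$ with $p+l\leq m+2$, let $H_{p,l}=(s_{j+k})_{0\leq j<p,\,0\leq k<l}$, and let $H_n=H_{n+1,n+1}$. An empty matrix has rank $0$. The theorem which we extend can now be stated.

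\begin{thm}[{\cite[Section~12]{FKM}}]\label{T:FKM}
Suppose that the sequence can be extended so that $H_{n+1}\geq0$. Let $r=\rank H_n-\rank H_{n-1}$. If $r=0$, then M$[0]$ has exactly one solution. If $r\geq1$, then a linear fractional transformation with polynomial coefficients puts the solutions in bijection with those $\varphi\in\cN_{r,0}$ which satisfy $\varphi(\I y)=o(y)$ if $m$ is even, and $\varphi(\I y)=o(1)$ and $\int^\infty\|\im\varphi(\I y)\|\,y^{-1}\,dy<\infty$ if $m$ is odd.
\end{thm}

For general data, the single number $r$ has to be replaced by $q$ numbers. Let
\begin{equation}\label{E:kron}
\rho_l=\rank H_{m+1-l,\,l+1}-\rank H_{m+1-l,\,l}\quad(0\leq l\leq m),\qquad k_j=\#\{l:\rho_l\geq j\}\quad(1\leq j\leq q).
\end{equation}
The numbers $k_1\geq\dotsb\geq k_q\geq0$ are the \emph{Kronecker indices} of the sequence, known from partial realization theory~\cite{Ka,Te,An}. We set
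\begin{equation}\label{E:kmin}
a_j=k_j-n-1,\qquad \km=\nu_-(H_n)+\sum_{j=1}^qa_j^+,\qquad \gamma=(n+1-k_1)^+.
\end{equation}
We will prove the following for both problems.
\begin{itemize}
\item One matrix polynomial $\Theta$ parametrizes the solutions for all $\kappa$ simultaneously, and the number of negative squares of each solution is given by an exact formula (Theorem~\ref{T:main}).
\item A solution exists if and only if $\kappa=\km$ or $\kappa\geq\km+\gamma$. It is unique if and only if $\kappa=\km$ and $k_1\leq n$ (Theorem~\ref{T:solv}).
\item For $\kappa=\km$, the solutions are parametrized freely by a function $\varphi$ as in Theorem~\ref{T:FKM} and finitely many real numbers (Theorem~\ref{T:min}). For $\km=0$, this is Theorem~\ref{T:FKM}.
\end{itemize}

Several ingredients come from elsewhere. The step-by-step reduction is the method of Schur and Nevanlinna, as used in~\cite{CH,De,DHS,FKM}. Our elementary step is a principal pivot transform (see~\cite{Ts}), and the choice of pivots resembles that of Bunch/Parlett~\cite{BP}. Polynomial recursions for matrix sequences are familiar from partial realization theory~\cite{An}. The representation of $K_F$ by a form on rational functions is modelled on~\cite{KL77,JLT}. The new points are the weights which the algorithm attaches to the coordinates and the index formula of Section~\ref{S:index}. The results quoted above serve only for comparison and are not used in the proofs.

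\section{The Class $\cM_q$ and the Reduced Index}\label{S:red}

Some of our parameters will grow at infinity, and the negative squares caused by this growth do not pass to the solution. In this section, we introduce a count which ignores them. It imitates the notion of a conditionally positive definite kernel. We write $\ind$ for the negative index of a Hermitian form (see Appendix~\ref{A:forms}).

\begin{defn}
Let $F\in\cM_q$ and $N\in\NO$. For distinct points of holomorphy $z_1,\dotsc,z_p\in\Pi_+$, consider the form $\sum_{j,l}x_j^*K_F(z_j,z_l)x_l$ on the space of those $(x_l)\in(\C^q)^p$ which satisfy
\begin{equation}\label{E:constr}
\sum_l\bar z_l^{\,k}x_l=0\qquad(0\leq k<N).
\end{equation}
Let $\kappa^{(N)}(F)$ be the supremum of its negative index over all choices of points. We call $\kr(F)=\min_N\kappa^{(N)}(F)$ the \emph{reduced index} of $F$.
\end{defn}

The sequence $\kappa^{(N)}(F)$ is non-increasing, and $\kappa^{(N)}(F)\leq\kappa(F)\leq\kappa^{(N)}(F)+qN$. Hence $\kr(F)$ is finite if and only if $\kappa(F)$ is finite.

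We call $\fD\subseteq\C\setminus\R$ \emph{admissible for $F$} if $\fD$ is invariant under conjugation, $F$ is holomorphic on $\fD$, and the complement of $\fD$ has no accumulation point in $\C\setminus\R$. Let $\cR$ be the space of $\C^q$-valued rational functions whose finite poles lie in $\fD$. For $d\in\Z^q$, let
\[
V_d=\{f\in\cR:\deg f_j\leq d_j-1\text{ for all }j\}.
\]
An integer $N$ in place of $d$ stands for $(N,\dotsc,N)$. On $\cR$ we use the Hermitian form
\[
\langle f,g\rangle_F=\sum_{c\in\fD}\Res_c\,g^\#Ff .
\]

\begin{lem}\label{L:model}
Let $\fD$ be admissible for $F\in\cM_q$. Then $\kappa^{(N)}(F)=\ind(V_{-N},\langle\cdot,\cdot\rangle_F)$ for all $N\in\NO$.
\end{lem}
\begin{proof}
Let $\fD_F\supseteq\fD$ be the largest admissible set. A function $f=\sum_lx_l/(z-\bar z_l)$ with $z_l\in\fD_F\cap\Pi_+$ is $O(z^{-N-1})$ if and only if \eqref{E:constr} holds. Evaluating the residues gives $\langle f,f\rangle_F=\sum_{j,l}x_j^*K_F(z_j,z_l)x_l$.

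It remains to show the following: any finite family in the space $V_{-N}$ belonging to $\fD_F$ with negative definite Gram matrix can be replaced by such a family with simple poles in $\fD\setminus\Pi_+$. Multiplication by $b=(z-c)/(z-\bar c)$ with $c\in\fD_F$ preserves the Gram matrix, because $b^\#b=1$. So we may assume that the functions have a common scalar denominator with zeros in $\fD_F\setminus\Pi_+$. The Gram matrix is given by integrals over small fixed circles, and so it depends continuously on these zeros. A small perturbation makes them simple and moves them into $\fD$.
\end{proof}

A \emph{datum} is a pair $(G,d)$, where $G=G^\#$ is a rational $q\times q$ matrix-valued function and $d\in\Z^q$. With a datum we always associate $D=\diag(z^{d_1},\dotsc,z^{d_q})$. For $\tau\in\cM_q$ and $f,g\in V_d$, we put
\begin{equation}\label{E:form}
[f,g]=\langle f,g\rangle_\tau+\Res_\infty g^\#Gf .
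\end{equation}
Here $\Res_\infty h$ is minus the coefficient of $z^{-1}$ in the expansion of $h$ at infinity.

\begin{lem}\label{L:dense}
Let $(G,d)$ be a datum and let $\tau\in\cM_q$ satisfy $(D(\tau-G)D)(\I y)=o(y)$. Then $\ind(V_d,[\cdot,\cdot])=\kr(\tau)$.
\end{lem}
\begin{proof}
Let $f,g\in V_d$, $h=g^\#\tau f$ and $h_0=g^\#Gf$. Since $D^{-1}f$ and $D^{-1}g$ are $O(1/z)$, we have $(h-h_0)(\pm\I y)=o(1/y)$. Let the circle $|z|=t$ enclose all finite poles of $f$, $g$ and $G$. For $y>t$ with $\I y\in\fD$, let $\beta_y=\I y/(\I y-z)$ and $b_y=\beta_y^\#\beta_y=y^2/(y^2+z^2)$. Then $\beta_yf,\beta_yg\in V_{d-1}$ and
\[
[\beta_yf,\beta_yg]=\sum_{c\in\fD,\,|c|<t}\Res_c\,b_yh+\sum_{\pm}\Res_{\pm\I y}b_y(h-h_0)-\frac1{2\pi\I}\oint_{|z|=t}b_yh_0\,dz .
\]
The middle residues equal $\pm\frac y{2\I}(h-h_0)(\pm\I y)$ and tend to $0$ as $y\to+\infty$. Since $b_y\to1$ locally uniformly, we get $[\beta_yf,\beta_yg]\to[f,g]$. Thus $V_d$ and its subspace $V_{d-1}$ have the same index.

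The hypothesis persists when $d$ is lowered. Hence $\ind V_d=\ind V_{d-N}$ for all $N\in\NO$. For large $N$, the last term of \eqref{E:form} vanishes on $V_{d-N}$. Moreover, $V_{-N-A}\subseteq V_{d-N}\subseteq V_{-N+A}$ with $A=\max_j|d_j|$. Lemma~\ref{L:model} completes the proof.
\end{proof}

\begin{cor}\label{C:red}
Let $\tau\in\cM_q$.
\begin{enumerate}
\item[(a)] If $\tau(\I y)=o(y)$, then $\kr(\tau)=\kappa(\tau)$.
\item[(b)] If $T=T^\#$ is a matrix polynomial, then $\kr(\tau+T)=\kr(\tau)$.
\end{enumerate}
\end{cor}
\begin{proof}
For (a), apply Lemma~\ref{L:dense} with $G=0$ and $d=0$. For (b), note that $\langle f,g\rangle_T=-\Res_\infty g^\#Tf$ vanishes on $V_{-N}$ for large $N$.
\end{proof}

Let $R=\sum_{k=1}^pR_k(z-\I)^{-k}$ be the principal part of $\psi\in\cM_q$ at $\I$, and let $R_k=0$ for $k>p$. The \emph{pole multiplicity} $\mu(\psi)$ is the rank of $\mathsf H=(R_{j+l+1})_{j,l=0}^{p-1}$. It vanishes if and only if $\psi$ is holomorphic at $\I$. The next result describes how the reduced index behaves under diagonal rescaling.

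\begin{prop}\label{P:scale}
Let $\psi\in\cM_q$ have the principal part $R$ at $\I$, and let $\varphi=\psi-R-R^\#$. Let $\Delta$ be a diagonal matrix whose diagonal entries are integer powers of $z-\I$, and let $\tau=\Delta^\#\psi\Delta$. Then
\[
\kr(\tau)=\kr(\varphi)+\mu(\tau)\qquad\text{and}\qquad\kr(\psi)=\kr(\varphi)+\mu(\psi).
\]
\end{prop}
\begin{proof}
Choose $\fD$ admissible for $\psi$ with $\pm\I\notin\fD$. Then $\fD$ is also admissible for $\varphi$ and $\tau$. Let $U_N$ consist of all $f\in V_{-N}$ which vanish to order at least $N$ at $\I$ and at $-\I$. Put $\kappa^\circ(\psi)=\min_N\ind(U_N,\langle\cdot,\cdot\rangle_\psi)$. We first prove
\begin{equation}\label{E:circ}
\kr(\varphi)=\kappa^\circ(\psi),\qquad\kr(\psi)=\kappa^\circ(\psi)+\mu(\psi).
\end{equation}

Let $N\geq p$. For $f\in V_{-N}$, let $f^\pm$ be the column of the first $p$ Taylor coefficients of $f$ at $\pm\I$. These columns can be prescribed arbitrarily. The residue theorem gives
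\[
\langle f,g\rangle_{R+R^\#}=-(g^-)^*\mathsf Hf^+-(g^+)^*\mathsf H^*f^- .
\]
So this form has index $\mu(\psi)$ on $V_{-N}$, and $U_N$ lies in its radical.

For $t\neq1$ close to $1$, let $b_t=((z^2+1)/(z^2+t^2))^N$. Then $b_tV_{-N}\subseteq U_N$. As $t\to1$, each of
\[
\langle b_tf,g\rangle_\varphi,\qquad\langle f,b_tg\rangle_\varphi,\qquad\langle b_tf,b_tg\rangle_\varphi
\]
tends to $\langle f,g\rangle_\varphi$. Indeed, $b_t\to1$ locally uniformly away from $\pm\I$. The additional residues at $\pm\I t$ are integrals over small fixed circles about $\pm\I$, and they tend to $0$ because $g^\#\varphi f$ is holomorphic inside these circles. Hence $\langle\cdot,\cdot\rangle_\varphi$ has the same index on $V_{-N}$ as on $U_N$, where it coincides with $\langle\cdot,\cdot\rangle_\psi$. This proves the first equation in \eqref{E:circ}.

For the second, the inequality $\leq$ holds because the index of a sum of forms is at most the sum of the indices. Conversely, let $(f_j)$ and $(g_l)$ be finite families in $V_{-N}$ whose Gram matrices $A_1$ and $A_2$, taken for $\varphi$ and for $R+R^\#$ respectively, are negative definite. For $\psi$, the Gram matrix of the combined family $(b_tf_j)$, $((1-b_t)g_l)$ tends to $\diag(A_1,A_2)$. This proves $\geq$.

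Finally, there is an $A\in\NO$ such that $\Delta^{\pm1}U_{N+A}\subseteq U_N$ for all $N$. Since $\langle f,g\rangle_\tau=\langle\Delta f,\Delta g\rangle_\psi$, we get $\kappa^\circ(\tau)=\kappa^\circ(\psi)$. Now apply \eqref{E:circ} to $\psi$ and to $\tau$.
\end{proof}

\section{On the Classes $\cE_q$ and $\cC(G,d)$}\label{S:classes}

From now on, we fix one of the problems I$[\kappa]$ and M$[\kappa]$ and denote its solution set by $\cS_\kappa$. The parity of $m$ and the choice of the problem are both encoded in one class of remainders. Let $\cE_q$ be the set of all $\varphi\in\cM_q$ with $\varphi(\I y)=o(y^\eps)$ as $y\to+\infty$. In the case of Problem M$[\kappa]$ with odd $m$, we require in addition
\begin{equation}\label{E:kac}
\int^\infty\|\im\varphi(\I y)\|\,\frac{dy}y<\infty .
\end{equation}

\begin{lem}\label{L:E}
\begin{enumerate}
\item[(a)] $\cE_q$ is a real vector space. It contains every rational $R=R^\#$ with $R=O(z^{\eps-1})$.
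\item[(b)] Let $C$ and $M$ be rational $q\times q$ matrix-valued functions such that $C$ is holomorphic and invertible at $\infty$, $M=M^\#$ and $M=O(z^{-\eps})$. Then $\varphi\mapsto C^\#\varphi(I+M\varphi)^{-1}C$ is a bijection of $\cE_q$ onto itself.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is clear. For (b), it suffices to show that $\varphi\mapsto C^\#\varphi C$ and $\varphi\mapsto\varphi(I+M\varphi)^{-1}$ map $\cE_q$ into itself, since their inverses arise from $C^{-1}$ and $-M$. We have $(M\varphi)(\pm\I y)\to0$. So $I+M\varphi$ is invertible as a meromorphic function, and the growth condition is preserved. Symmetry follows from $\varphi(I+M\varphi)^{-1}=(I+\varphi M)^{-1}\varphi$.

If \eqref{E:kac} is required, then $\eps=0$. Replacing $C$ and $M$ by $C(\infty)$ and $M_0=M(\infty)=M_0^*$ changes the values at $\I y$ by $O(1/y)$, which does not affect \eqref{E:kac}. It remains to use $\im(C(\infty)^*\varphi C(\infty))=C(\infty)^*(\im\varphi)C(\infty)$ and
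\[
\im\bigl[\varphi(I+M_0\varphi)^{-1}\bigr]=(I+\varphi^*M_0)^{-1}(\im\varphi)(I+M_0\varphi)^{-1}.\qedhere
\]
\end{proof}

\begin{rem}
In~\cite{DHS}, limits are taken non-tangentially. If this is done in the problems and in the definition of $\cE_q$, then Lemma~\ref{L:E} and everything below remain valid with the same proofs.
\end{rem}

For a datum $(G,d)$, let
\[
\cC(G,d)=\{\tau\in\cM_q:D(\tau-G)D\in\cE_q\}.
\]
Since $z^{2n+2}(F-S)=z^\eps F^{\langle m\rangle}$, we have
\begin{equation}\label{E:S}
\cS_\kappa=\{F\in\cC(S,n+1):\kappa(F)=\kappa\}.
\end{equation}
We will also follow certain spaces of rational functions through the algorithm. For integers $\alpha,\beta$ with $\alpha+\beta\in\{-\eps,1-\eps\}$, let $\Lambda_{\alpha,\beta}(G,d)$ be the space of all pairs $(u,f)$ of $\C^q$-valued rational functions such that
\[
D^{-1}f=O(z^{\alpha-1}),\qquad D(u-Gf)=O(z^{-\beta-1}).
\]
Pairs are regarded as columns of height $2q$. Note that $\alpha=\beta=0$ is always allowed. The group $\cU_q$ of $J$-unitary matrix polynomials and the transformation $\Theta[\tau]$ are recalled in Appendix~\ref{A:lft}.

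\begin{defn}\label{D:red}
We say that $\Theta\in\cU_q$ \emph{reduces} $(G,d)$ to $(G',d')$ if the following conditions hold:
\begin{enumerate}
\item[(i)] $\tau\mapsto\Theta[\tau]$ is defined on $\cC(G',d')$ and maps this set bijectively onto $\cC(G,d)$.
\item[(ii)] $\Theta\Lambda_{\alpha,\beta}(G',d')=\Lambda_{\alpha,\beta}(G,d)$ whenever $\alpha+\beta\in\{-\eps,1-\eps\}$.
\end{enumerate}
\end{defn}

If $\Theta'$ further reduces $(G',d')$ to $(G'',d'')$, then $\Theta\Theta'$ reduces $(G,d)$ to $(G'',d'')$.

\section{On Two Schur Type Transforms}\label{S:steps}

We now prepare the steps of the algorithm. The first transform removes a polynomial. The second inverts a block of $G$ and changes the weights of the corresponding coordinates.

\begin{lem}\label{L:shift}
Let $(G,d)$ be a datum.
\begin{enumerate}
\item[(a)] If $T=T^\#$ is a matrix polynomial, then $\left(\begin{smallmatrix}I&T\\0&I\end{smallmatrix}\right)$ reduces $(G,d)$ to $(G-T,d)$.
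\item[(b)] If $\deg(DGD)<\eps$, then the identity matrix reduces $(G,d)$ to $(0,d)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is immediate. In (b), condition (i) follows from Lemma~\ref{L:E}(a). If $D^{-1}f=O(z^{\alpha-1})$, then $DGf=O(z^{\eps+\alpha-2})$. Since $\eps+\alpha-2\leq-\beta-1$, condition (ii) follows.
\end{proof}

Now suppose that $w=\deg(DGD)\geq\eps$. Then $A=\lim_{z\to\infty}z^{-w}DGD$ is a non-zero Hermitian matrix. Choose a non-empty set $\Gamma\subseteq\{1,\dotsc,q\}$ such that the principal submatrix $A_\Gamma$ is invertible. There is always such a set with one or two elements. Let $P=\sum_{j\in\Gamma}e_je_j^*$, $Q=I-P$, and
\[
\Omega=\begin{pmatrix}Q&-P\\P&Q\end{pmatrix}\in\cU_q,\qquad d_j'=\begin{cases}w-d_j&\text{if }j\in\Gamma,\\ d_j&\text{if }j\notin\Gamma.\end{cases}
\]

\begin{prop}\label{P:pivot}
In this situation, the following statements hold:
\begin{enumerate}
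\item[(a)] $G'=\Omega[G]$ is defined, and $\Omega^{-1}$ reduces $(G,d)$ to $(G',d')$.
\item[(b)] If $G=O(1/z)$, then $\sum_j(d_j')^+<\sum_jd_j^+$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The diagonal matrix belonging to $d'$ is $D'=z^wD^{-1}P+DQ$. Let $Z=PG+Q$ and
\[
B=(D')^{-1}ZD=z^{-w}PDGD+Q .
\]
Then $B$ is holomorphic at $\infty$, and $B(\infty)=PA+Q$ is invertible. In particular, $G'$ is defined.

Let $(u',f')=\Omega(u,f)$. Lemma~\ref{L:lft}(b) gives $u-Gf=Z^\#(u'-G'f')$ and $f'=Zf+P(u-Gf)$. Put $\xi=D^{-1}f$ and $\eta=D(u-Gf)$, and define $\xi',\eta'$ in the same way from the primed objects. Since $(D')^{-1}PD^{-1}=z^{-w}P$, we obtain
\begin{equation}\label{E:xi}
\xi'=B\xi+z^{-w}P\eta,\qquad\eta=B^\#\eta' .
\end{equation}
Thus $\eta=O(z^{-\beta-1})$ if and only if $\eta'=O(z^{-\beta-1})$. In this case $z^{-w}P\eta=O(z^{\alpha-1})$, because $\alpha+\beta\geq-\eps\geq-w$. Then $\xi=O(z^{\alpha-1})$ if and only if $\xi'=O(z^{\alpha-1})$. This proves condition (ii).

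Let $M=z^{-w}B^{-1}P$. Then $M=O(z^{-\eps})$. Since $BMB^\#=z^{-2w}PDGDP$, we also have $M=M^\#$. Let $\tau\in\cC(G,d)$ and $\varphi=D(\tau-G)D$. We use \eqref{E:xi} with arbitrary meromorphic $f$ and $u=\tau f$. Then $\eta=\varphi\xi$ and $\xi'=B(I+M\varphi)\xi$. Hence $P\tau+Q=D'B(I+M\varphi)D^{-1}$ is invertible, $\tau'=\Omega[\tau]$ is defined, and $u'=\tau'f'$. The second equation in \eqref{E:xi} now yields
\[
D'(\tau'-G')D'=(B^{-1})^\#\varphi(I+M\varphi)^{-1}B^{-1}.
\]
By Lemma~\ref{L:E}(b), $\tau\mapsto\Omega[\tau]$ maps $\cC(G,d)$ bijectively onto $\cC(G',d')$. By Lemma~\ref{L:lft}(a), its inverse is $\tau'\mapsto\Omega^{-1}[\tau']$. This proves condition (i).

(b) Since $\det A_\Gamma\neq0$, there is a permutation $\pi$ of $\Gamma$ with $A_{j,\pi(j)}\neq0$ for all $j\in\Gamma$. Then $w-d_j-d_{\pi(j)}=\deg G_{j,\pi(j)}\leq-1$. Thus $d_j'\leq d_{\pi(j)}-1$ for all $j\in\Gamma$. Moreover, $d_j+d_{\pi(j)}\geq w+1\geq1$, so at least one $d_j$ with $j\in\Gamma$ is positive. The assertion follows.
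\end{proof}

\section{A Schur--Nevanlinna Type Algorithm for the Classes $\cC(G,d)$}\label{S:alg}

Starting from a datum $(G,d)$, we repeat the following two steps.
\begin{enumerate}
\item Subtract from $G$ its polynomial part, as in Lemma~\ref{L:shift}(a).
\item If $\deg(DGD)<\eps$, replace $G$ by $0$, as in Lemma~\ref{L:shift}(b), and stop. Otherwise, pass to $(G',d')$, as in Proposition~\ref{P:pivot}.
\end{enumerate}
By Proposition~\ref{P:pivot}(b), the algorithm stops after at most $\sum_jd_j^+$ inversions. At the end, we permute the coordinates so that the weights are non-decreasing. This is a reduction by $\diag(\Pi,\Pi)$ with a permutation matrix $\Pi$.

From now on, $\Theta$ denotes the product, from left to right, of the reducing matrices obtained from the datum $(S,n+1)$. Any choice of the sets $\Gamma$ is allowed. The final weights do not depend on this choice.

\begin{thm}\label{T:alg}
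The matrix polynomial $\Theta\in\cU_q$ reduces $(S,n+1)$ to $(0,-a)$, where $a=(a_1,\dotsc,a_q)$ is given by \eqref{E:kmin}. Furthermore, $\nu_0(H_n)=\sum_j|a_j|$.
\end{thm}
\begin{proof}
By construction, $\Theta$ reduces $(S,n+1)$ to some $(0,d')$. Write $d_j'=n+1-k_j'$, so that $k_1'\geq\dotsb\geq k_q'$. Let $p,l\in\NO$ with $p+l\in\{m+1,m+2\}$, and put $\alpha=l-n-1$ and $\beta=p-n-1$. Then $\alpha+\beta\in\{-\eps,1-\eps\}$. Since $\Theta$ and $\Theta^{-1}$ are polynomials, the spaces of polynomial pairs in $\Lambda_{\alpha,\beta}(S,n+1)$ and in $\Lambda_{\alpha,\beta}(0,d')$ have equal dimension.

A polynomial pair $(u,f)$ lies in the first space if and only if $\deg f<l$ and $u-Sf=O(z^{-p-1})$. This means that $u$ is the polynomial part of $Sf$ and that the column of coefficients of $f$ lies in $\ker H_{p,l}$. A polynomial pair lies in the second space if and only if $\deg f_j<l-k_j'$ and $\deg u_j<k_j'-p$ for all $j$. Hence
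\begin{equation}\label{E:dim}
lq-\rank H_{p,l}=\sum_j(l-k_j')^++\sum_j(k_j'-p)^+ .
\end{equation}
The choice $(p,l)=(m+1,0)$ gives $0\leq k_j'\leq m+1$. For $0\leq l\leq m$, we subtract \eqref{E:dim} for $(m+1-l,l)$ from \eqref{E:dim} for $(m+1-l,l+1)$. This gives $\rho_l=\#\{j:k_j'>l\}$. Thus $k_j'=k_j$ by \eqref{E:kron}. Finally, the choice $p=l=n+1$ gives the formula for $\nu_0(H_n)$.
\end{proof}

\section{On the Number of Negative Squares under a Reduction}\label{S:index}

The aim of this section is to compare the reduced indices of $\tau$ and $\Theta[\tau]$. We split the index into a part which a reduction leaves unchanged and a part which depends only on the datum.

Let $(G,d)$ be a datum, let $\tau\in\cC(G,d)$, and let $\fD$ be admissible for $\tau$. We equip $V=V_d$ with the form \eqref{E:form}. Let $W$ be the finite-dimensional space of polynomials in $V$. On $W$, the form equals $\Res_\infty g^\#Gf$. So its index $\nu(G,d)=\ind W$ does not depend on $\tau$. Furthermore, let
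\begin{align*}
X&=\{(u,f)\in\Lambda_{0,0}(G,d):u,f\in\cR\text{ and }\tau f-u\text{ is holomorphic on }\fD\},\\
\cL&=\{(u,f)\in\Lambda_{0,0}(G,d):u,f\text{ are polynomials}\},\\
\cL_\tau&=\{(u,f)\in\cL:u=\tau f\}.
\end{align*}
Then $\cL_\tau\subseteq\cL\subseteq X$. On $X$ we consider the form
\[
\{(u,f),(v,g)\}=\sum_{c\in\fD}\Res_c\,g^\#(\tau f-u).
\]

\begin{lem}\label{L:split}
\begin{enumerate}
\item[(a)] The mapping $(u,f)\mapsto f$ takes $X$ onto $W^\perp$, $\cL$ onto $W\cap W^\perp$, and $\cL_\tau$ bijectively onto $W\cap V^\perp$. It carries $\{\cdot,\cdot\}$ into $[\cdot,\cdot]$.
\item[(b)] $\kr(\tau)=\nu(G,d)-\sum_jd_j^-+\ind X+\dim\cL-\dim\cL_\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $(u,f)\in X$ and $g\in V$. Then $g^\#(u-Gf)=O(z^{-2})$, and all finite poles of $g^\#u$ lie in $\fD$. Hence $\Res_\infty g^\#Gf=\Res_\infty g^\#u=-\sum_{c\in\fD}\Res_cg^\#u$, so that
\begin{equation}\label{E:res}
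[f,g]=\sum_{c\in\fD}\Res_c\,g^\#(\tau f-u).
\end{equation}
Thus the two forms correspond. Formula \eqref{E:res} also shows that $f\in W^\perp$, and that $f\in V^\perp$ if $u=\tau f$.

Conversely, let $f\in W^\perp$. Choose $u\in\cR$ with the same principal parts in $\fD$ as $\tau f$. After adding a polynomial to $u$, we may assume $u-Gf=O(1/z)$. For $g\in W$, we get
\[
0=[f,g]=\sum_{c\in\fD}\Res_cg^\#u+\Res_\infty g^\#Gf=-\Res_\infty g^\#(u-Gf).
\]
Taking $g=z^ke_j$ with $0\leq k<d_j$, we see that $(u-Gf)_j=O(z^{-d_j-1})$. For $d_j\leq0$, this estimate holds anyway. Hence $(u,f)\in X$. If $f$ is a polynomial, then so is $u$. This proves the assertions on $X$ and $\cL$.

Now let $f\in W\cap V^\perp$. Choose $u$ with $(u,f)\in\cL$ and put $h=\tau f-u$. Fix $j$ and let $N=d_j^-$. For distinct $c_0,\dotsc,c_N\in\fD$, the function $g=e_j/\prod_{k=0}^N(z-\bar c_k)$ lies in $V$. By \eqref{E:res}, the divided difference of $h_j$ at $c_0,\dotsc,c_N$ vanishes. So $h_j$ agrees on all of $\fD$ with one polynomial of degree less than $d_j^-$. Thus $Dh=O(1/z)$ and $(u+h,f)\in\cL_\tau$. Injectivity on $\cL_\tau$ is clear.

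(b) By (a), $\ind W^\perp=\ind X$ and $\dim(W\cap V^\perp)=\dim\cL_\tau$. The pairs $(u,0)\in\cL$ are those with $\deg u_j<-d_j$ for all $j$. Hence $\dim(W\cap W^\perp)=\dim\cL-\sum_jd_j^-$. Now combine Lemmas~\ref{L:dense} and~\ref{L:forms}.
\end{proof}

\begin{thm}\label{T:index}
Suppose that $\Phi\in\cU_q$ reduces $(G,d)$ to $(G',d')$. Let $\tau\in\cC(G',d')$ and $F=\Phi[\tau]$. Then
\[
\kr(F)-\nu(G,d)+\sum_jd_j^-=\kr(\tau)-\nu(G',d')+\sum_j(d_j')^- .
\]
\end{thm}
\begin{proof}
Let $Y=\Phi_{21}\tau+\Phi_{22}$. Choose $\fD$ admissible for $F$ and $\tau$ such that $Y$ is invertible at each point of $\fD$. Let $X,\cL,\cL_F$ be the spaces belonging to $(G,d)$ and $F$. Let $X',\cL',\cL_\tau'$ be those belonging to $(G',d')$ and $\tau$.

Multiplication by $\Phi$ maps $\Lambda_{0,0}(G',d')$ onto $\Lambda_{0,0}(G,d)$. It is also a bijection of the pairs from $\cR$ and of the polynomial pairs. If $(u,f)=\Phi(u',f')$, then Lemma~\ref{L:lft}(b) gives
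\[
\tau f'-u'=Y^\#(Ff-u).
\]
Hence $\Phi X'=X$, $\Phi\cL'=\cL$ and $\Phi\cL_\tau'=\cL_F$.

Let $(u',f'),(v',g')\in X'$ have the images $(u,f),(v,g)$. By the same lemma, $g=Yg'+\Phi_{21}(v'-\tau g')$. The last term is holomorphic on $\fD$, and so is $Ff-u$. Therefore, for each $c\in\fD$,
\[
\Res_cg^\#(Ff-u)=\Res_c(g')^\#Y^\#(Ff-u)=\Res_c(g')^\#(\tau f'-u').
\]
Thus $\ind X=\ind X'$. The assertion now follows from Lemma~\ref{L:split}(b).
\end{proof}

\section{Descriptions of the Sets $\cS_\kappa$}\label{S:main}

We now return to the sequence $s_0,\dotsc,s_m$. Let $\Theta$ be the matrix polynomial of Theorem~\ref{T:alg}, and let
\[
\cP=\cC(0,-a)=\bigl\{\tau\in\cM_q:\ (z^{-a_j-a_l}\tau_{jl})_{j,l=1}^q\in\cE_q\bigr\}.
\]
Apart from the integrability condition in the odd moment problem, $\tau\in\cP$ means
\[
\tau_{jl}(\I y)=o\bigl(y^{k_j+k_l-m-1}\bigr)\qquad(1\leq j,l\leq q).
\]
Let $\Delta=\diag((z-\I)^{a_1},\dotsc,(z-\I)^{a_q})$. The following is the main result of the paper.

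\begin{thm}\label{T:main}
Let $s_0,\dotsc,s_m$ be arbitrary Hermitian $q\times q$ matrices and let $\kappa\in\NO$.
\begin{enumerate}
\item[(a)] The transformation
\[
\tau\mapsto\Theta[\tau]=(\Theta_{11}\tau+\Theta_{12})(\Theta_{21}\tau+\Theta_{22})^{-1}
\]
is defined on all of $\cP$, and $\kappa(\Theta[\tau])=\km+\kr(\tau)$. It maps $\{\tau\in\cP:\kr(\tau)=\kappa-\km\}$ bijectively onto $\cS_\kappa$.
\item[(b)] The mapping $\psi\mapsto\Theta[\Delta^\#\psi\Delta]$ is a bijection from $\{\psi\in\cE_q:\kappa(\psi)<\infty\}$ onto $\bigcup_{\lambda\in\NO}\cS_\lambda$, and
\[
\kappa\bigl(\Theta[\Delta^\#\psi\Delta]\bigr)=\km+\kappa(\psi)+\mu(\Delta^\#\psi\Delta)-\mu(\psi).
\]
\end{enumerate}
\end{thm}
\begin{proof}
(a) By Theorem~\ref{T:alg}, the transformation maps $\cP$ bijectively onto $\cC(S,n+1)$. Let $F=\Theta[\tau]$. Since $F(\I y)\to0$, Corollary~\ref{C:red}(a) gives $\kr(F)=\kappa(F)$. For polynomials $f=\sum_{l=0}^nz^lx_l$, we have $\Res_\infty f^\#Sf=\sum_{j,l}x_j^*s_{j+l}x_l$. Hence $\nu(S,n+1)=\nu_-(H_n)$. Clearly, $\nu(0,-a)=0$. Thus Theorem~\ref{T:index} yields
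\[
\kappa(F)-\nu_-(H_n)=\kr(\tau)+\sum_ja_j^+ .
\]
In view of \eqref{E:kmin} and \eqref{E:S}, this proves (a).

(b) Apply Lemma~\ref{L:E}(b) with $M=0$ and $C=\Delta\diag(z^{-a_j})$. It shows that $\psi\mapsto\tau=\Delta^\#\psi\Delta$ is a bijection from $\cE_q$ onto $\cP$. Proposition~\ref{P:scale} and Corollary~\ref{C:red}(a) give $\kr(\tau)=\kappa(\psi)-\mu(\psi)+\mu(\tau)$. Now use (a).
\end{proof}

\begin{cor}
If $\det H_n\neq0$, then $\tau\mapsto\Theta[\tau]$ maps $\{\tau\in\cE_q:\kappa(\tau)=\kappa-\nu_-(H_n)\}$ bijectively onto $\cS_\kappa$.
\end{cor}
\begin{proof}
By Theorem~\ref{T:alg}, $a=0$. So $\Delta=I$ and $\km=\nu_-(H_n)$.
\end{proof}

For the next two theorems, we record a consequence of Section~\ref{S:index}. Let $\tau\in\cP$, and let $V$ and $W$ belong to the datum $(0,-a)$. Then $W$ is neutral. By Lemmas~\ref{L:dense} and~\ref{L:forms},
\begin{equation}\label{E:low}
\kr(\tau)\geq\dim W-\dim(W\cap V^\perp).
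\end{equation}
By Lemma~\ref{L:split}(a), a function $f\in W$ lies in $V^\perp$ if and only if
\begin{equation}\label{E:rad}
\tau f\text{ is a polynomial with }\deg(\tau f)_j<a_j\text{ for all }j.
\end{equation}

\begin{thm}\label{T:solv}
Let $s_0,\dotsc,s_m$ be arbitrary Hermitian $q\times q$ matrices and let $\kappa\in\NO$.
\begin{enumerate}
\item[(a)] $\cS_\kappa\neq\emptyset$ if and only if $\kappa=\km$ or $\kappa\geq\km+\gamma$.
\item[(b)] If $\kappa=\km$ and $k_1\leq n$, then $\cS_\kappa=\{\Theta_{12}\Theta_{22}^{-1}\}$. In every other solvable case, $\cS_\kappa$ is infinite.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{T:main}(a), we have to find the values of $\kr$ on $\cP$. The parameter $\tau=0$ gives the value $0$.

Let $\lambda\geq\gamma$ be an integer and let $\tau_t=-tz^{-2\lambda-1}e_1e_1^*$ with $t>0$. Since $\lambda\geq-a_1$, Lemma~\ref{L:E}(a) gives $\tau_t\in\cP$. For $f\in V_0$, the residue theorem gives $\langle f,f\rangle_{\tau_t}=t\sum_{j+l=2\lambda}\bar x_jx_l$. Here $x_0,\dotsc,x_{2\lambda}$ are the Taylor coefficients of $f_1$ at $0$, which can be prescribed arbitrarily. This form has index $\lambda$. Hence $\kr(\tau_t)=\kappa(\tau_t)=\lambda$, and $\cS_{\km+\lambda}$ is infinite.

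It remains to show that $\kr(\tau)\geq\gamma$ if $\gamma\geq1$ and $\tau\in\cP\setminus\{0\}$. In this case $a_j\leq-\gamma<0$ for all $j$. So \eqref{E:rad} means $\tau f=0$. Choose $l$ with $\tau e_l\neq0$. The functions $z^ke_l$ with $0\leq k<\gamma$ span a subspace of $W$ which meets $V^\perp$ only in $0$. Now \eqref{E:low} gives $\kr(\tau)\geq\gamma$.
\end{proof}

For the smallest value of $\kappa$, only ordinary Herglotz--Nevanlinna functions and polynomials are needed as parameters. Let
\[
r=\#\{j:k_j\geq n+1\},\qquad\Delta_r=\diag((z-\I)^{a_1},\dotsc,(z-\I)^{a_r}).
\]
Note that $\Delta_r$ is a polynomial. Let $\cT$ be the finite-dimensional real vector space of all $q\times q$ matrix polynomials $T=T^\#$ such that
\[
\deg T_{jl}<\begin{cases}a_j+a_l&\text{if }j,l\leq r,\\a_j+a_l+\eps&\text{otherwise.}\end{cases}
\]
The case $r=0$ is covered by Theorem~\ref{T:solv}(b).

\begin{thm}\label{T:min}
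Let $s_0,\dotsc,s_m$ be Hermitian $q\times q$ matrices with $r\geq1$. Then
\[
(T,\varphi)\mapsto\Theta\left[T+\begin{pmatrix}\Delta_r^\#\varphi\Delta_r&0\\0&0\end{pmatrix}\right]
\]
is a bijection from $\cT\times(\cN_{r,0}\cap\cE_r)$ onto $\cS_{\km}$.
\end{thm}
\begin{proof}
Let $(T,\varphi)$ be given, and let $\tau$ be the function in square brackets. Its second summand equals $\Delta^\#\diag(\varphi,0)\Delta$. So $\tau\in\cP$ by Lemma~\ref{L:E}. Since $\varphi$ and $\Delta_r^\#\varphi\Delta_r$ are holomorphic at $\I$, Corollary~\ref{C:red} and Proposition~\ref{P:scale} give $\kr(\tau)=0$.

Conversely, let $\tau\in\cP$ with $\kr(\tau)=0$. By \eqref{E:low}, $W\subseteq V^\perp$. For $l>r$ we have $e_l\in W$, so $\tau e_l$ is a polynomial by \eqref{E:rad}. Using symmetry and the growth conditions, we can write $\tau=T_1+\diag(\tau_1,0)$, where $\tau_1\in\cM_r$ and where $T_1\in\cT$ has a vanishing upper left $r\times r$ block. By Corollary~\ref{C:red}(b), $\kr(\tau_1)=0$.

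By Lemma~\ref{L:E}(b), $\tau_1=\Delta_r^\#\psi\Delta_r$ with some $\psi\in\cE_r$. Let $R$ be the principal part of $\psi$ at $\I$. Then $\varphi=\psi-R-R^\#$ belongs to $\cE_r$. Proposition~\ref{P:scale} and Corollary~\ref{C:red}(a) give $0=\kappa(\varphi)+\mu(\tau_1)$. Hence $\varphi\in\cN_{r,0}$, and $\tau_1$ is holomorphic at $\pm\I$. Therefore the rational function
\[
T_0=\Delta_r^\#(R+R^\#)\Delta_r=\tau_1-\Delta_r^\#\varphi\Delta_r
\]
has no finite poles. It is a polynomial with $\deg(T_0)_{jl}<a_j+a_l$. So $\tau$ has the required form, with $T=T_1+\diag(T_0,0)$.

In any such representation of $\tau$, let $T_0$ be the upper left block of $T$. Then $(\Delta_r^\#)^{-1}T_0\Delta_r^{-1}$ vanishes at $\infty$, has poles at most at $\pm\I$, and differs from $\psi$ by a function holomorphic at $\pm\I$. So it equals $R+R^\#$, which proves uniqueness. Theorem~\ref{T:main}(a) completes the proof.
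\end{proof}

We finish by comparing these results with the earlier ones.

\begin{rem}
We have $\km=0$ if and only if $H_n\geq0$ and $k_1\leq n+1$. In this case $\Delta_r=I$ and $\cT=\{0\}$, so the solutions of M$[0]$ are the functions $\Theta[\diag(\varphi,0)]$ with $\varphi\in\cN_{r,0}\cap\cE_r$. Under the hypothesis of Theorem~\ref{T:FKM}, a solution exists, so that $\km=0$. The positivity of $H_{n+1}$ then gives $r=\rho_n=\rank H_n-\rank H_{n-1}$. Thus Theorems~\ref{T:solv} and~\ref{T:min} contain Theorem~\ref{T:FKM}. The polynomial $\Theta$ need not coincide with the one constructed in~\cite{FKM}.
\end{rem}

\begin{rem}
Let $q=1$ and $\det H_n=0$, so that $\nu_0(H_n)=|a_1|\geq1$. If $a_1<0$, then a solution exists exactly for $\kappa=\nu_-(H_n)$ and for $\kappa\geq\nu_-(H_n)+\nu_0(H_n)$. If $a_1>0$, it exists exactly for $\kappa\geq\nu_-(H_n)+\nu_0(H_n)$. This is the alternative found in~\cite{DHS}. For $q\geq2$, the numbers $\nu_-(H_n)$ and $\nu_0(H_n)$ no longer give the threshold. For instance, the zero sequence has $\nu_0(H_n)=q(n+1)$, but it is solvable for all $\kappa\geq n+1$.
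\end{rem}

\begin{rem}
The number $\delta=\sum_l\rho_l=\sum_jk_j$ is the minimal dimension of a partial realization of the sequence~\cite{Ka,Te}. Since $\rank H_n=q(n+1)-\sum_j|a_j|$, we have
\[
\km=\tfrac12(\delta-\operatorname{sig}H_n),
\]
where $\operatorname{sig}H_n$ is the number of positive minus the number of negative eigenvalues of $H_n$.
\end{rem}

\begin{exam}
Let $q=2$, $m=1$, $s_0=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $s_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $(k_1,k_2)=(2,1)$, $\km=1$ and $\gamma=0$. So there is no representing measure, but there are infinitely many solutions for each $\kappa\geq1$. The algorithm uses $\Gamma=\{1\}$ and then $\Gamma=\{1,2\}$. For $t\in\R$, the parameter $\tau=\diag(tz,0)$ gives the solution
\[
F(z)=-\frac1{z(z^2+t)}\begin{pmatrix}z^2&z\\z&1\end{pmatrix}\in\cS_1 .
\]
Here $\kr(\tau)=0$ for all $t$, whereas $\kappa(\tau)=1$ for $t<0$. Thus $\kr(\tau)$ cannot be replaced by $\kappa(\tau)$ in Theorem~\ref{T:main}(a).
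\end{exam}

\appendix
\section{A Result on Hermitian Forms}\label{A:forms}

Let $V$ be a complex vector space with a Hermitian form, which may be degenerate. Then $\ind V$ denotes the supremum of the dimensions of its negative definite subspaces. The index is additive on orthogonal direct sums. The following fact is standard.

\begin{lem}\label{L:forms}
For every finite-dimensional subspace $W$ of $V$,
\[
\ind V=\ind W+\ind W^\perp+\dim(W\cap W^\perp)-\dim(W\cap V^\perp).
\]
\end{lem}
\begin{proof}
Write $W=W_1\dotplus(W\cap W^\perp)$ and $W\cap W^\perp=W_2\dotplus(W\cap V^\perp)$. Then $W_1$ is nondegenerate, $\ind W_1=\ind W$, and $V=W_1\oplus W_1^\perp$. No non-zero element of $W_2$ is orthogonal to $W_1^\perp$. So there is a subspace $W_3\subseteq W_1^\perp$ of the same dimension as $W_2$ which is paired nondegenerately with $W_2$. Since $W_2$ is neutral, $U=W_1\oplus(W_2\dotplus W_3)$ is nondegenerate with $\ind U=\ind W+\dim W_2$. Now $V=U\oplus U^\perp$ and $W^\perp=W_2\oplus U^\perp$. Hence $\ind W^\perp=\ind U^\perp$, and the formula follows.
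\end{proof}

\section{On Linear Fractional Transformations with $J$-Unitary Coefficients}\label{A:lft}

Let $J=\left(\begin{smallmatrix}0&-I\\I&0\end{smallmatrix}\right)$, and let $\cU_q$ be the set of all $2q\times2q$ matrix polynomials $\Phi=(\Phi_{jl})_{j,l=1}^2$ with $\Phi^\#J\Phi=J$. Since $\Phi^{-1}=J^{-1}\Phi^\#J$, this set is a group. Let $\tau\in\cM_q$ and $Y=\Phi_{21}\tau+\Phi_{22}$. If $\det Y$ vanishes identically in neither half plane, we say that $\Phi[\tau]=(\Phi_{11}\tau+\Phi_{12})Y^{-1}$ is \emph{defined}.

\begin{lem}\label{L:lft}
Let $\Phi\in\cU_q$ and $\tau\in\cM_q$, and suppose that $F=\Phi[\tau]$ is defined.
\begin{enumerate}
\item[(a)] $F\in\cM_q$. For $\Psi\in\cU_q$, the function $\Psi[F]$ is defined if and only if $(\Psi\Phi)[\tau]$ is defined, and then the two coincide. In particular, $\Phi^{-1}[F]=\tau$.
\item[(b)] If $(u,f)=\Phi(u',f')$, then $u'-\tau f'=Y^\#(u-Ff)$ and $f=Yf'+\Phi_{21}(u'-\tau f')$.
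\end{enumerate}
\end{lem}
\begin{proof}
We have $\Phi\binom\tau I=\binom FIY$, which gives the composition rule. This equation and $\Phi^\#J\Phi=J$ imply
\[
Y^\#(I,-F^\#)\Phi=\binom\tau I^{\!\#}\Phi^\#J\Phi=(I,-\tau).
\]
Multiplying on the right by $\binom\tau I$ gives $Y^\#(F-F^\#)Y=0$, so $F=F^\#$. Multiplying instead by $\binom{u'}{f'}$ gives the first equation in (b). The second is a rearrangement of $f=\Phi_{21}u'+\Phi_{22}f'$.
\end{proof}

\end{document}
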